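\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\OO{{\mathcal{O}}}
\def\EE{{\mathcal{E}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{Chern slopes of surfaces with a given Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Chern slopes $c_1^2/c_2$ of minimal complex surfaces of general type with Picard number $\rho$ are dense in $[1/5,3]$ if and only if $\rho \geq 2$. For $\rho=1$ they are dense in $[1/2,8/3]$.
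\end{abstract}

\maketitle

%----------------------------------------------------------------
\section{Introduction}

The Noether and Bogomolov--Miyaoka--Yau inequalities confine the accumulation points of the Chern slopes $c_1^2/c_2$ of minimal surfaces of general type to the interval $[1/5,3]$ (see \cite{BHPV04}). Sommese \cite{So84} realized every rational number in that interval. The hard part is above $2$, where the signature $\frac13(c_1^2-2c_2)$ is positive. The usual way to get there is to branch along a special configuration of curves, and these curves remain visible in the N\'eron--Severi group. One is led to ask: \textit{Which Chern slopes are left once the Picard number is fixed?}

The known density theorems do not answer this. Sommese's surfaces of positive signature are base changes of a fibration with reducible fibers, and base change multiplies those fibers. The simply connected surfaces of Roulleau and Urz\'ua \cite{RU15}, whose slopes are dense in $[2,3]$, are resolutions of an unbounded number of singularities. The theorems of Troncoso and Urz\'ua \cite{TU23} and of Falla Luza \cite{FL26} for an arbitrary projective fundamental group use, above slope $2$, surfaces which dominate those of \cite{RU15}.

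Picard number one has received particular attention. Some ball quotients have it, namely the fake projective planes and the surfaces of Blasius and Rogawski \cite{BR00}. These have slope exactly $3$. In connection with Ulrich bundles, Beauville \cite{Be17} raised the problem of finding surfaces with Picard number one in the region $8\chi<c_1^2<9\chi$, that is, with slope strictly between $2$ and $3$. We refer to \cite[Section 1]{An26} for an account. The surfaces without Ulrich bundles found by Anghel in that paper have larger Picard number. Our results are the following.

\begin{theorem}\label{main}
Let $\rho$ be a positive integer. The Chern slopes of minimal surfaces of general type with Picard number $\rho$ are dense in $[1/5,3]$ if and only if $\rho \geq 2$.
\end{theorem}

\begin{theorem}\label{one}
The Chern slopes of surfaces with ample canonical class and Picard number one are dense in $[1/2,8/3]$.
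\end{theorem}

Thus two divisor classes are enough to approach every admissible slope. With one class, the ratios $c_1^2/\chi$ are dense in $[4,96/11]$, which includes the part $8<c_1^2/\chi \leq 8.72\ldots$ of Beauville's region, and the slopes have no accumulation point below $1/3$ (Proposition \ref{gap}). For $\rho=1$ we do not decide what happens in $[1/3,1/2)$ and in $(8/3,3)$.

Here is an outline of the argument. We take a surface $X$ of high slope, with a finite group $G$ of automorphisms which fixes only one numerical divisor class up to multiples. We never compute the Picard number of $X$ itself. By the covering trick which Pardini used for the Severi inequality \cite{Par05}, we arrange that $X$ has an ample and base point free class which is very small compared with $K_X$. As in the constructions of Godeaux--Serre \cite{Se58} and Kresch--Vistoli \cite{KV04}, we then add dimensions so that $G$ acts freely in codimension two. The quotient $W$ has few divisor classes, and by the Lefschetz theorems of Ravindra and Srinivas \cite{RS06,RS09} so does a very general complete intersection surface in $W$. If the polarization is negligible on $X$, this surface has almost the slope of $X$. For complete intersections in products, which go back to Catanese \cite[Section 1]{Cat00}, this last principle appears in the proof of \cite[Theorem 4.3]{TU23}. Double covers then give the smaller slopes down to $1/2$, and genus two fibrations give the rest.

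The main point is to build $W$ with few classes while keeping the polarization small. For Theorem \ref{one} we use a join, which adds no class. It requires the small class to come from $X/G$, and we can provide this at slope $8/3$. At slope $3$ our small class is only invariant under $G$. We then twist $X$ over a curve, where Tsen's theorem makes the class descend. This costs exactly one more class.

%----------------------------------------------------------------
\section{Class groups, double covers and Lefschetz type theorems} \label{tools}

We work over $\C$. Surfaces are nonsingular, projective and connected unless we say otherwise. Line bundles are often written additively, pull-backs are often omitted from the notation, and $\equiv$ is numerical equivalence. For a surface $S$ of general type we put $s(S)=c_1^2(S)/c_2(S)$. The class $p=c_1^2-2c_2$ of a vector bundle is additive in exact sequences, and $p(L)=L^2$ for a line bundle $L$. For the tangent bundle we have
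$$\frac{p(S)}{K_S^2}=1-\frac{2}{s(S)}.$$
Since $\Pic^0$ is divisible, the Picard number $\rho(X)$ of a nonsingular projective variety is the rank of $\Hom(\Pic(X),\Z)$. So it depends only on the abstract group $\Pic(X)$.

We write $\Cl$ for the group of Weil divisors modulo linear equivalence. The two parts of the next statement are the main theorems of \cite{RS06} and \cite{RS09} respectively.

\begin{theorem}[Ravindra--Srinivas]\label{RS}
Let $W$ be a normal projective variety, let $\phi \colon W \to \P^N$ be a finite morphism, and let $Y \subset W$ be the pull-back of a very general hyperplane. The restriction $\Cl(W) \to \Cl(Y)$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $\dim W \geq 4$;
\item $\dim W=3$ and $(\phi_*\omega_W)(1)$ is globally generated.
\end{enumerate}
\end{theorem}

\begin{definition}
An \textit{admissible pair} $(W,M)$ consists of a normal projective variety $W$ of dimension $d \geq 3$, nonsingular in codimension two, and an ample and base point free line bundle $M$ on $W$. A \textit{surface section} of $(W,M)$ is an intersection of $d-2$ very general members of $|4M|$.
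\end{definition}

A surface section misses any prescribed closed subset of codimension at least $3$. By Bertini's theorems it is nonsingular and connected.

\begin{proposition}\label{section}
Let $S$ be a surface section of an admissible pair $(W,M)$.
\begin{enumerate}
\item We have $\Pic(S) \simeq \Cl(W)$.
\item For every integer $b \geq 5$ there is a double cover $S^{(b)} \to S$, branched along a nonsingular member of $|2bM|_S|$, with $\Pic(S^{(b)}) \simeq \Cl(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first $d-3$ members cut out a normal threefold $T$ with isolated singularities, and $\Cl(T) \simeq \Cl(W)$ by Theorem \ref{RS}(1). Let $\phi$ be the restriction to $T$ of the morphism given by $|4M|$. We check the hypothesis of Theorem \ref{RS}(2).

Let $\nu \colon \widetilde T \to T$ be a resolution. By Grauert--Riemenschneider vanishing, $H^i(T,\nu_*\omega_{\widetilde T} \otimes M^j)=0$ for $i,j>0$. The quotient $\omega_T/\nu_*\omega_{\widetilde T}$ has finite support, so also $H^i(T,\omega_T \otimes M^j)=0$ for $i,j>0$. Four general elements of $H^0(W,M)$ define a finite morphism $\psi \colon T \to \P^3$. The vanishing says that $(\psi_*\omega_T)(4)$ is $0$-regular, hence globally generated. The quartic monomials in the four sections belong to $H^0(W,4M)$, so $\psi$ factors through a finite morphism $\phi(T) \to \P^3$. The global sections of $\omega_T \otimes M^4$ generate it over $\OO_{\P^3}$, and therefore over $\OO_{\phi(T)}$. This is the required hypothesis.

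(2) Let $R=\bigoplus_{k \geq 0} H^0(W,kbM)$, and consider the cone $\widehat W=\Proj R[w]$ with $\deg w=1$. It is normal of dimension $d+1 \geq 4$, and $\OO_{\widehat W}(1)$ is an ample and base point free line bundle. The complement of the vertex is a line bundle over $W$, so $\Cl(\widehat W) \simeq \Cl(W)$.

A very general $W^{(b)} \in |\OO_{\widehat W}(2)|$ is normal, and $\Cl(W^{(b)}) \simeq \Cl(W)$ by Theorem \ref{RS}(1). Completing the square in $w$ shows that $W^{(b)}$ is the double cover of $W$ branched along a general member of $|2bM|$. It is nonsingular over the nonsingular locus of $W$, so $(W^{(b)},M)$ is admissible. For $b \geq 5$ we have
$$H^0(W^{(b)},4M)=H^0(W,4M) \oplus H^0(W,(4-b)M)=H^0(W,4M).$$
Fix one $W^{(b)}$ for each $b \geq 5$. As $S$ is very general, its preimage $S^{(b)}$ is a surface section of $(W^{(b)},M)$ for all of these countably many $b$. Now apply (1). The branch curve is nonsingular because $S^{(b)}$ is.
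\end{proof}

This reduces density to the construction of a single sequence.

\begin{proposition}\label{criterion}
Let $(W_m,M_m)$ be a sequence of admissible pairs whose surface sections $S_m$ have ample canonical class and Picard number $\rho$. Assume that
$$s(S_m) \to s_\infty>\frac12 \qquad \text{and} \qquad \eta_m:=\frac{K_{S_m} \cdot M_m}{K_{S_m}^2} \to 0.$$
Then the slopes of surfaces with ample canonical class and Picard number $\rho$ are dense in $[1/2,s_\infty]$.
\end{proposition}

\begin{proof}
Fix $m$ and drop it from the notation. The surfaces $S^{(b)}$ of Proposition \ref{section} have Picard number $\rho$ and ample canonical class $K_S+bM$. Their Chern numbers are
$$c_1^2=2(K_S+bM)^2, \qquad c_2=2c_2(S)+2bM \cdot (K_S+2bM),$$
with intersections taken on $S$. Put $\theta=M^2/K_S^2$. Then $0<\theta \leq \eta^2$ by the Hodge index theorem, and $s(S^{(b)})=u(b)/v(b)$, where
$$u(t)=1+2\eta t+\theta t^2, \qquad v(t)=\frac{1}{s(S)}+\eta t+2\theta t^2.$$
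For $t \geq 0$ we have $0 \leq u' \leq 2\eta u$, and $0 \leq v' \leq 4\eta v$ because $s(S) \leq 3$. Hence $|(\log (u/v))'| \leq 4\eta$. The function $u/v$ equals $s(S)$ at $t=0$ and tends to $1/2$ at infinity. So every number in $(1/2,s(S)]$ is within a factor $e^{20\eta}$ of $s(S^{(b)})$ for some $b \geq 5$. Now let $m \to \infty$.
\end{proof}

For low slopes we will need double covers whose branch curve is less positive. The following is Lefschetz's monodromy argument. Statements of this kind for double covers are due to Buium \cite{Bu83}.

\begin{lemma}\label{double}
Let $B$ be a line bundle on a surface $Y$ such that $2B$ is very ample and $H^0(Y,K_Y+B) \neq 0$. Then the double cover $Y_f=\{w^2=f\}$ has Picard number $\rho(Y)$ for very general $f \in H^0(Y,2B)$.
\end{lemma}

\begin{proof}
Let $U \subset H^0(Y,2B)$ be the set of sections which define a nonsingular curve. For $f \in U$ write $H^2(Y_f,\Q)=H^2(Y,\Q) \oplus H^-$, where $H^-$ is the anti-invariant part. Its $(2,0)$-part is $H^0(Y,K_Y+B) \neq 0$. The monodromy along the loop $e^{2\pi i t}f$ is the covering involution, which acts on $H^-$ as $-1$. In particular $U$ is not simply connected.

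The complement of $U$ is the cone over the dual variety of $Y$, so it is irreducible, and by the last remark it is a hypersurface. Its general point is a curve with a single node. Thus $\pi_1(U)$ is generated by mutually conjugate meridians, and these act by reflections $x \mapsto x+(x \cdot \delta)\delta$ in vanishing classes $\delta \in H^-$ (see \cite[Chapters 2 and 3]{Vo03}).

For very general $f$, the space $\Lambda \subset H^-$ of Hodge classes is stable under monodromy. Suppose that $\Lambda \neq 0$. Since $-1$ is in the monodromy group, some meridian acts nontrivially on $\Lambda$. Then $\Lambda$ contains its vanishing class, and hence all vanishing classes. So the monodromy group, including $-1$, acts trivially on $H^-/\Lambda$. This forces $\Lambda=H^-$, which is impossible because $H^-$ has nonzero $(2,0)$-part.
\end{proof}

The last tool will exclude correspondences between the factors of a product.

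\begin{lemma}\label{curve}
Let $\Gamma$ be a finite group generated by $h \geq 2$ elements, and let $A$ be an abelian variety. There is an \'etale Galois cover $C' \to C$ of nonsingular connected projective curves, with group $\Gamma$, such that $C$ has genus $h$ and $\Hom(A,\Jac(C'))=0$.
\end{lemma}

\begin{proof}
Let $k \subset \C$ be a countable algebraically closed field over which $A$ is defined. Take a stable curve over $k[[t]]$ with smooth generic fiber $C$, whose special fiber $C_0$ is an irreducible rational curve with $h$ nodes. The fundamental group of the dual graph of $C_0$ is free of rank $h$. So $C_0$ has a connected \'etale $\Gamma$-cover all of whose components are rational. This cover lifts over $k[[t]]$, and we let $C'$ be the generic fiber of the lift. It is smooth and geometrically connected.

The Jacobian of $C'$ has purely toric reduction \cite[Chapter 9]{BLR90}. The same then holds for its abelian subvarieties over any finite extension of $k((t))$, whereas all quotients of $A$ have good reduction. Therefore $\Hom(A,\Jac(C'))=0$ over the algebraic closure of $k((t))$. That field is isomorphic to $\C$ over $k$, since both are algebraically closed of transcendence degree $2^{\aleph_0}$ over $k$.
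\end{proof}

%----------------------------------------------------------------
\section{Two towers of surfaces} \label{towers}

We now produce the surfaces of high slope which enter the main constructions. In the first tower the small class is pulled back from the quotient. We use covers of a product of curves branched along graphs of automorphisms, in the manner of Kodaira. Catanese and Rollenske \cite{CR09} reached the slope $8/3$ for Kodaira fibrations with covers of this kind.

\begin{proposition}\label{tower1}
There is a finite group $G$ with the following property. For every positive integer $m$ prime to $|G|$, there is a surface $X_m$ which is a Galois cover of $\P^2$ with group $G$, and such that
$$s(X_m)=\frac83, \qquad K_{X_m} \equiv \frac{m^2}{2}L_m,$$
where $L_m$ is the pull-back of $\OO_{\P^2}(1)$.
\end{proposition}

\begin{proof}
Let $E$ be an elliptic curve with origin $o$, and let
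$$A=\{(x_1,x_2,x_3) \in E^3 \mid x_1+x_2+x_3=o\}.$$
Put $D_i=\{x_i=o\}$ and $D=D_1+D_2+D_3$. The quotient of $A$ by the symmetric group $\mathfrak S_3$ is the plane $|3o|$, and $D$ is the pull-back of the line of divisors containing $o$. The coordinates $(x_1,-x_2)$ identify $A$ with $E \times E$. Then $D_1$, $D_2$ are the two axes and $D_3$ is the diagonal. They meet only at the origin, and $D^2=6$.

We first construct a nonsingular cover of $A$ with ramification index $2$ along $D$. Send the standard free generators of $\pi_1(E \setminus \{o\})$ to the elements $i,j$ of the quaternion group $Q_8$. Their commutator is $-1$. So we get a $Q_8$-cover $C \to E$ branched only over $o$, with index $2$. The preimage of $D_3$ in $C \times C$ is the union of the graphs $\Delta_\gamma$ of the eight elements $\gamma \in Q_8$. The only nontrivial element with fixed points is $-1$. Hence $\Delta_\gamma$ meets only $\Delta_{-\gamma}$, and does so transversally. The crossing points of the graphs are exactly the points over the origin of $A$.

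Let $\widetilde C \to C$ be the \'etale cover with group $H_1(C,\Z/2)$. The group $H^2(C \times C,\Z/2)$ is spanned by products of classes of degree one, so it pulls back to zero on $\widetilde C \times \widetilde C$. By the Lefschetz theorem on $(1,1)$-classes and the divisibility of $\Pic^0$, the preimage of each $\Delta_\gamma$ is divisible by $2$ in $\Pic(\widetilde C \times \widetilde C)$. Let $X'$ be a connected component of the fiber product of the eight corresponding double covers. It is nonsingular, because the branch curves are nonsingular and their sum has normal crossings.

The finite morphism $X' \to A$ is \'etale outside $D$. Its local degree is $2$ at every point over $D$ minus the origin, and $4 \cdot 4=16$ at every point over the origin. Thus $K_{X'} \equiv \frac12 D$. The topological Euler characteristic of $A \setminus D$ is $2$, and that of $D$ minus the origin is $-3$. If $\delta$ is the degree of $X' \to A$, then
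$$c_1^2(X')=\frac32\,\delta, \qquad c_2(X')=\Big(2-\frac32+\frac1{16}\Big)\delta=\frac9{16}\,\delta,$$
and so $s(X')=8/3$.

Let $X \to \P^2$ be the normal Galois closure of $X' \to A \to \P^2$, and let $G$ be its group. The function field of $X$ is a compositum over $\C(A)$ of copies of the covers $X' \to A \xrightarrow{\tau} A$, with $\tau \in \mathfrak S_3$. Since $D$ is $\mathfrak S_3$-invariant, each of these has ramification index $2$ at all prime divisors over $D$, and $1$ at all others. By Abhyankar's lemma the same holds for $\pi \colon X \to A$. Therefore $X \to X'$ is unramified in codimension one, and it is \'etale by purity. In particular $X$ is nonsingular.

Finally, define
$$X_m=\{(x,a) \in X \times A \mid \pi(x)=ma\}.$$
This is an \'etale cover of $X$, so $s(X_m)=8/3$. It is connected because the degrees of $\pi$ and of the multiplication $[m]$ are coprime. The group $G$ acts on $A$ through $\mathfrak S_3$, commuting with $[m]$, so it acts diagonally on $X_m$. The second projection $X_m \to A$ is the quotient by $\ker(G \to \mathfrak S_3)$. Hence $X_m/G=\P^2$, and $L_m$ is the pull-back of $D$ by the second projection. The formula for $K_{X_m}$ follows from $[m]^*D \equiv m^2D$.
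\end{proof}

The second tower lies on the Bogomolov--Miyaoka--Yau line. Here the group grows, and the small class is only invariant.

\begin{proposition}\label{tower2}
There are a rational number $\kappa>0$ and an integer $h \geq 2$ with the following property. For every $m \geq 1$ there are a surface $H_m$, a finite group $\Gamma_m$ acting on it, and a base point free line bundle $N_m$ on $H_m$, such that:
\begin{enumerate}
\item $K_{H_m}$ is ample and $s(H_m)=3$;
\item $\Gamma_m$ is generated by $h$ elements, and $\NS(H_m)_\Q^{\Gamma_m}=\Q K_{H_m}$;
\item $\gamma^*N_m \simeq N_m$ for all $\gamma \in \Gamma_m$, and $N_m \equiv \frac{\kappa}{m}K_{H_m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be the del Pezzo surface of degree $5$, and let $Z^\circ$ be the complement of its ten lines. Let $H \to Z$ be the normal Galois cover with group $H_1(Z^\circ,\Z/5) \simeq (\Z/5)^5$. It is obtained by taking fifth roots of the ratios of the six linear forms of a complete quadrangle. Hirzebruch \cite{Hi83} showed that $H$ is nonsingular with $s(H)=3$. The class $K_H \equiv -\frac35K_Z$ is ample. Three concurrent lines of the quadrangle give a dominant rational map from $H$ to the Fermat quintic curve. So the Albanese morphism $\alpha \colon H \to A$ is not constant.

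All elements of $\operatorname{Aut}(Z)=\mathfrak S_5$ lift to $H$, and the lifts form a finite group $\Gamma$. The ten lines generate $\NS(Z)$ and are permuted transitively by $\mathfrak S_5$. Hence $\NS(H)_\Q^\Gamma=\NS(Z)_\Q^{\mathfrak S_5}$ is spanned by $K_H$.

Each $g \in \Gamma$ induces an automorphism $\bar g$ of the variety $A$ with $\alpha \circ g=\bar g \circ \alpha$. Define
$$H_m=\{(x,a) \in H \times A \mid \alpha(x)=ma\}.$$
This \'etale cover of $H$ is connected, because $\pi_1(H) \to \pi_1(A)$ is surjective. Let $\Gamma_m$ be the group of pairs $(g,\gamma)$, where $g \in \Gamma$ and $\gamma$ is an automorphism of the variety $A$ with $[m] \circ \gamma=\bar g \circ [m]$. It is an extension of $\Gamma$ by the group of translations $A[m]$, and it acts on $H_m$ with $H_m/A[m]=H$. This gives (1) and (2), with $h=2\dim A+|\Gamma|$.

Fix a very ample line bundle $\Theta$ on $A$. Choose a lift $(g,\gamma_g) \in \Gamma_m$ of each $g \in \Gamma$, and put
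$$\Theta_m=\bigotimes_{g \in \Gamma}\gamma_g^*\Theta^m.$$
By the theorem of the square, translations by $A[m]$ preserve the isomorphism class of $\Theta^m$. So $\Gamma_m$ permutes the factors up to isomorphism, and it preserves the very ample class $\Theta_m$. We have $\Theta_m \equiv m\Theta_1 \equiv \frac1m[m]^*\Theta_1$. The class $\alpha^*\Theta_1$ is $\Gamma$-invariant, nef and numerically nonzero, so $\alpha^*\Theta_1 \equiv \kappa K_H$ for some $\kappa>0$. The pull-back $N_m$ of $\Theta_m$ by the second projection satisfies (3).
\end{proof}

%----------------------------------------------------------------
\section{Key constructions and density theorems} \label{density}

We begin with the join construction, applied to the first tower.

\begin{proof}[Proof of Theorem \ref{one}]
Let $G$, $X_m$ and $L=L_m$ be as in Proposition \ref{tower1}. Put $\ell=|G|$. Let $V$ be the sum of three copies of the regular representation of $G$, and put $r=\dim V=3\ell$. These data do not depend on $m$. Define
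$$J=\Proj\Big(\bigoplus_{k \geq 0}H^0(X_m,kL) \otimes \C[V]\Big), \qquad W_m=J/G,$$
where linear forms on $V$ have degree one and $G$ acts diagonally. Both varieties are normal of dimension $r+2$. The coordinates $z_0,z_1,z_2$ of $\P^2=X_m/G$, together with the coordinates of $V$, give a finite equivariant morphism $J \to \P^{r+2}$.

The locus $z_0=z_1=z_2=0$ has codimension $3$ in $J$. Its complement $U$ is the total space of the vector bundle $L \otimes V$ over $X_m$, and $\OO_J(1)|_U=L$. The chart $z_i \neq 0$ is the product of an open set of $X_m$ with $V$, with the diagonal action. Each $g \neq 1$ fixes a subspace of codimension at least $3$ in $V$. So $G$ acts freely on an open subset $U^\circ \subset U$ whose complement in $J$ has codimension at least $3$. In particular $W_m$ is nonsingular in codimension two.

The $G$-invariant forms of degree $\ell$ on $\P^{r+2}$ have no common zero. Indeed, given a point, take a linear form which vanishes nowhere on its orbit and multiply its $\ell$ translates. These forms define a finite morphism from $W_m$ to a projective space. The pull-back $M_m$ of $\OO(1)$ becomes $\OO_J(\ell)$ on $J$, and the pair $(W_m,M_m)$ is admissible.

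The rational class group of a finite quotient is the invariant part of the rational class group \cite[Example 1.7.6]{Fu98}. Since $\Cl(J)=\Pic(U)=\Pic(X_m)$, we get
$$\Cl(W_m)_\Q=\Pic(X_m)_\Q^G=\Pic(\P^2)_\Q=\Q.$$
By Proposition \ref{section}, a surface section $S_m$ has Picard number one.

Its preimage $\widetilde S$ in $J$ lies in $U^\circ$, so it is \'etale over $S_m$, and we may compute ratios of Chern numbers on $\widetilde S$. This surface is finite over $X_m$, and it is cut out in $U$ by $r$ sections of $4\ell L$. In the Grothendieck group,
$$[T_{\widetilde S}]=[T_{X_m}]+r[L]-r[L^{4\ell}].$$
On $X_m$ we have $p(X_m)=\frac14K_{X_m}^2=\frac{m^4}{16}L^2$. It follows that on $\widetilde S$
$$K_{\widetilde S} \equiv \Big(\frac{m^2}2+r(4\ell-1)\Big)L, \qquad p(\widetilde S)=\Big(\frac{m^4}{16}-r(16\ell^2-1)\Big)L^2.$$
Hence $K_{S_m}$ is ample, and as $m \to \infty$
$$1-\frac2{s(S_m)} \to \frac14, \qquad \frac{K_{S_m} \cdot M_m}{K_{S_m}^2}=\frac{\ell}{m^2/2+r(4\ell-1)} \to 0.$$
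Proposition \ref{criterion} applies with $s_\infty=8/3$.
\end{proof}

Next we twist the second tower over a curve.

\begin{theorem}\label{high}
For every $\rho \geq 2$, the slopes of surfaces with ample canonical class and Picard number $\rho$ are dense in $[1/2,3]$.
\end{theorem}

\begin{proof}
Let $H_m$, $\Gamma_m$, $N_m$, $\kappa$, $h$ be as in Proposition \ref{tower2}. Apply Lemma \ref{curve} to $\Gamma_m$ and $\Alb(H_m)$ to obtain a $\Gamma_m$-cover $C' \to C$. The curve $C$ depends on $m$, but its genus $h$ does not. The diagonal action on $H_m \times C'$ is free, so
$$T=(H_m \times C')/\Gamma_m$$
is a nonsingular projective threefold. In the decomposition
$$\NS(H_m \times C')=\NS(H_m) \oplus \NS(C') \oplus \Hom(\Alb(H_m),\Jac(C'))$$
the last summand is zero. Taking invariants gives $\rho(T)=2$.

We construct a polarization on $T$. Let $H_m \to \P$ be the finite morphism to a projective space given by $|N_m|$. As the isomorphism class of $N_m$ is invariant, $\Gamma_m$ acts on $\P$ and this morphism is equivariant. We obtain a finite morphism $T \to (\P \times C')/\Gamma_m$ over $C$. By Tsen's theorem the target is the projective bundle $\P(\EE)$ of rank one quotients of a vector bundle $\EE$ on $C$. After twisting $\EE$ by a line bundle, we may assume that $\mu=\deg \EE/\operatorname{rank}\EE$ satisfies
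$$2h \leq \mu<2h+1.$$

The bundle $\P(\EE)$ becomes trivial on $C'$. So the pull-back of $\EE$ is a direct sum of copies of one line bundle $F$, of degree $\mu|\Gamma_m|$. In particular $\EE$ is semistable. Since $\mu-1>2h-2$, we have $H^1(C,\EE(-c))=0$ for every $c \in C$, and $\EE$ is globally generated. Thus $\OO_{\P(\EE)}(1)$ pulls back to a base point free line bundle $M_T$ on $T$. On $H_m \times C'$ it becomes $N_m \boxtimes F$, so it is ample.

Put $n=\rho-1$, and consider the admissible pair
$$W_m=T \times (\P^1)^{n-1}, \qquad M_m=M_T \boxtimes \OO(1,\ldots,1).$$
We have $\rho(W_m)=\rho$. By Proposition \ref{section}, a surface section $S_m$ has Picard number $\rho$.

We compute on the preimage $\widetilde S$ of $S_m$ in the \'etale cover $H_m \times C' \times (\P^1)^{n-1}$. Put $K=K_{H_m}$ and $\epsilon=\kappa/m$. Let $Y=C \times (\P^1)^{n-1}$, and let $P$ be the rational class of multidegree $(\mu,1,\ldots,1)$ on $Y$. Then $M_m \equiv \epsilon K+P$, and $\widetilde S$ is cut out by $n$ sections of $4M_m$. The class $p$ of a product of curves is zero, and $p(H_m)=\frac13K^2$. Hence
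$$K_{\widetilde S} \equiv (1+4n\epsilon)K+Q, \qquad p(\widetilde S)=\Big(\frac13K^2-16n(\epsilon K+P)^2\Big) \cdot \widetilde S,$$
where $Q=K_Y+4nP$. The class $Q$ is ample on $Y$, so $K_{S_m}$ is ample.

Let $\xi,\zeta \in \{P,Q\}$. Expanding $[\widetilde S]=4^n(\epsilon K+P)^n$ gives
$$\frac{K \cdot \xi \cdot \widetilde S}{K^2 \cdot \widetilde S}=n\epsilon\,\frac{\xi \cdot P^{n-1}}{P^n}, \qquad
\frac{\xi \cdot \zeta \cdot \widetilde S}{K^2 \cdot \widetilde S}=\binom n2\epsilon^2\,\frac{\xi \cdot \zeta \cdot P^{n-2}}{P^n}.$$
The right-hand sides are computed on $Y$, and the second one is zero for $n=1$. The multidegrees of $P$ and $Q$ are bounded independently of $m$, and $P^n=n!\,\mu \geq 1$. So both ratios tend to zero. After division by $K^2 \cdot \widetilde S$, the numbers $K_{\widetilde S}^2$, $p(\widetilde S)$ and $K_{\widetilde S} \cdot M_m$ therefore tend to $1$, $1/3$ and $0$ respectively. Proposition \ref{criterion} applies with $s_\infty=3$.
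\end{proof}

The remaining slopes come from fibrations of genus two.

\begin{proposition}\label{low}
For every $\rho \geq 2$, the slopes of minimal surfaces of general type with Picard number $\rho$ are dense in $[1/5,1/2]$.
\end{proposition}

\begin{proof}
Let $C$ be a curve of genus $g \geq 2$. Choose on it a reduced divisor $\mathfrak c$ of degree $k=\rho-2$, and a divisor $\mathfrak a$ of degree $a \geq g+k+1$. Let $Y$ be the blow-up of $C \times \P^1$ at the $k$ points $\mathfrak c \times \{0\}$, with exceptional divisor $E$. Then $\rho(Y)=\rho$. Put
$$B=\big(\OO_C(\mathfrak a) \boxtimes \OO(3)\big)(-E).$$
The bundle $2B$ has degree $6$ on the nonsingular fibers of $Y \to C$, and degrees $2$ and $4$ on the components of the others. So it is relatively very ample. Its direct image on $C$ is
$$\OO_C(2\mathfrak a-2\mathfrak c) \oplus \OO_C(2\mathfrak a-\mathfrak c) \oplus \OO_C(2\mathfrak a)^{\oplus 5}.$$
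Each summand has degree at least $2g+2$ and is very ample. Therefore $2B$ is very ample.

The class $K_Y+B$ is the pull-back of $\OO_C(K_C+\mathfrak a) \boxtimes \OO(1)$, so it is effective, nef and big. By Lemma \ref{double}, a very general double cover $S$ defined by $B$ is a minimal surface of general type with Picard number $\rho$. We have $B^2=6a-k$, $B \cdot (K_Y+B)=4a+6(g-1)$ and $c_2(Y)=k-4(g-1)$. Hence
\begin{align*}
c_1^2(S)&=2(K_Y+B)^2=4a+8(g-1),\\
c_2(S)&=2c_2(Y)+2B \cdot (K_Y+2B)=20a+4(g-1).
\end{align*}
So $s(S)=(1+2x)/(5+x)$ with $x=(g-1)/a$. The allowed values of $x$ are dense in $[0,1]$, and this function maps $[0,1]$ onto $[1/5,1/2]$.
\end{proof}

It remains to see that Picard number one is exceptional.

\begin{proposition}\label{gap}
A surface $S$ of general type with Picard number one satisfies $3c_1^2(S) \geq c_2(S)-64$. In particular, the slopes of such surfaces have no accumulation point below $1/3$.
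\end{proposition}

\begin{proof}
By Noether's formula we have to show that $K_S^2 \geq 3\chi(\OO_S)-16$. This is clear if $K_S^2 \geq 3p_g(S)-7$. Otherwise, by \cite[Th\'eor\`eme 5.5]{Be79}, the canonical map has degree two onto a birationally ruled surface. Let $\pi \colon S \to Z$ be the quotient by the corresponding involution. Let $R$ be the fixed curve, and let $k$ be the number of isolated fixed points.

The normal surface $Z$ has only nodes, has Picard number one, and is birationally ruled. So $K_Z$ is not nef, and $-K_Z$ is ample. Hence $\chi(\OO_Z)=1$ and $K_Z^2 \leq 9$. As $R=K_S-\pi^*K_Z$ and all classes on $S$ are proportional,
$$K_S \cdot R=K_S^2+\sqrt{2K_Z^2K_S^2} \leq K_S^2+\sqrt{18K_S^2} \leq \frac43K_S^2+\frac{27}2.$$
The holomorphic Lefschetz formula reads $2\chi(\OO_Z)-\chi(\OO_S)=\frac14(k-K_S \cdot R)$. It gives
$$3\chi(\OO_S) \leq 6+\frac34K_S \cdot R \leq K_S^2+\frac{129}8,$$
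and the inequality follows by integrality. For any $t<1/3$ it bounds $c_2$ on the surfaces of slope at most $t$, so only finitely many such slopes occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\rho \geq 2$ combine Theorem \ref{high} and Proposition \ref{low}. For $\rho=1$ use Proposition \ref{gap}.
\end{proof}

The number $8/3$ enters the proof of Theorem \ref{one} only through Proposition \ref{tower1}. A tower with the same properties and a larger slope would enlarge the interval. The surfaces $H_m$ do not serve, because $N_m$ is not given as a pull-back from $H_m/\Gamma_m$, and the groups $\Gamma_m$ are unbounded. Note also that both constructions produce free quotients. This leaves two questions.

\begin{question}
Are the Chern slopes of surfaces with Picard number one dense in $[8/3,3]$?
\end{question}

\begin{question}
Is there a simply connected surface of general type with Picard number one and positive signature?
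\end{question}

%----------------------------------------------------------------
\begin{thebibliography}{BHPV04}

\bibitem[An26]{An26}
C. Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem[BHPV04]{BHPV04}
W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[Be79]{Be79}
A. Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. 55 (1979), 121--140.

\bibitem[Be17]{Be17}
A. Beauville, lecture on Ulrich bundles, 2017, slides 18--20, as reported in \cite{An26}.

\bibitem[BR00]{BR00}
D. Blasius, J. Rogawski, \emph{Cohomology of congruence subgroups of $SU(2,1)^p$ and Hodge cycles on some special complex hyperbolic surfaces}, Regulators in analysis, geometry and number theory, Progr. Math. 171, Birkh\"auser, 2000, 1--15.

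\bibitem[BLR90]{BLR90}
S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bu83]{Bu83}
A. Buium, \emph{Sur le nombre de Picard des rev\^etements doubles des surfaces alg\'ebriques}, C. R. Acad. Sci. Paris S\'er. I Math. 296 (1983), 361--364.

\bibitem[Cat00]{Cat00}
F. Catanese, \emph{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. 122 (2000), 1--44.

\bibitem[CR09]{CR09}
F. Catanese, S. Rollenske, \emph{Double Kodaira fibrations}, J. Reine Angew. Math. 628 (2009), 205--233.

\bibitem[FL26]{FL26}
M. Falla Luza, \emph{The geography of Chern slopes with prescribed fundamental group}, arXiv:2608.25306.

\bibitem[Fu98]{Fu98}
W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Hi83]{Hi83}
F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, Arithmetic and geometry, Vol. II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

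\bibitem[KV04]{KV04}
A. Kresch, A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004), 188--192.

\bibitem[Par05]{Par05}
R. Pardini, \emph{The Severi inequality $K^2 \geq 4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005), 669--672.

\bibitem[RS06]{RS06}
G. V. Ravindra, V. Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006), 563--590.

\bibitem[RS09]{RS09}
G. V. Ravindra, V. Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra 322 (2009), 3373--3391.

\bibitem[RU15]{RU15}
X. Roulleau, G. Urz\'ua, \emph{Chern slopes of simply connected complex surfaces of general type are dense in $[2,3]$}, Ann. of Math. (2) 182 (2015), 287--306.

\bibitem[Se58]{Se58}
J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, UNAM, 1958, 24--53.

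\bibitem[So84]{So84}
A. J. Sommese, \emph{On the density of ratios of Chern numbers of algebraic surfaces}, Math. Ann. 268 (1984), 207--221.

\bibitem[TU23]{TU23}
S. Troncoso, G. Urz\'ua, \emph{Savage surfaces}, J. Eur. Math. Soc. 25 (2023); arXiv:1912.07378.

\bibitem[Vo03]{Vo03}
C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
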